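\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{\Large\bf Exact Wave Function for the Reissner-Nordstr\"om Black Hole
on its Apparent Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spherically symmetric black hole, coupled to a Maxwell field and a charged
scalar field, is quantized on its apparent horizon. We take the horizon itself
as the initial surface. The Hamiltonian constraint is then algebraic, and a
canonical transformation turns the other constraints into those of a free
field. We solve the resulting Wheeler-DeWitt equations in closed form, for any
ratio $|Q|/M$ and any gauge coupling, with a dynamical charge and all radial
modes of the scalar field. The solutions form a Hilbert space with
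self-adjoint area and charge operators. For states whose outgoing modes are
regular, we $(i)$ find the sharp limit on the mass-charge rates that can be
sustained and $(ii)$ prove the operator inequality $\rho\le e^{\Delta S}$
between the state and the exact change of the Bekenstein-Hawking entropy.
\end{abstract}

\section{Introduction}

Charged black holes have been quantized canonically in several ways. Without
matter, the constraints can be solved and only the mass $M$, the charge $Q$ and
their conjugates remain \cite{kuchar}. Homogeneous interiors lead to
Wheeler-DeWitt equations in finitely many variables \cite{interior}. On null
surfaces, the Raychaudhuri constraint has been quantized with the methods of
conformal field theory \cite{null}. Another approach, due to A.~Tomimatsu
\cite{tomi}, imposes the constraints at the apparent horizon, where $M$ and $Q$
are defined locally and respond directly to the matter flux (see also ref.
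\cite{pol,hosoya}).

P.V.~Moniz \cite{moniz} applied this approach to a Reissner-Nordstr\"om (RN)
black hole with a complex scalar field. His wave function is valid for
$|Q|\ll M$, with $Q$ constant and the gauge coupling $e$ neglected. I.~Oda
\cite{oda97} allowed any $Q$ and $e$, but later found that the underlying
ansatz requires $e=0$ and constant $Q$, and that the states have no finite
norm \cite{oda15}. All these treatments assume a Vaidya metric and replace the
scalar field by its value at one point. Their mass-loss rate contains an
undetermined separation constant.

In this letter we remove these approximations. We have two aims. The first is
a wave function that gives true probabilities for $M$ and $Q$, including near
extremality. The second is to learn which changes of $M$ and $Q$ such a wave
function permits.

The letter is arranged as follows. Section 2 recalls the Hamiltonian
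formalism. In section 3 we reduce it on the apparent horizon without
approximation, to eqs. (\ref{Lambda}), (\ref{red}) and (\ref{theta}). Section 4
gives the general solution (\ref{general}) of the quantum constraints and the
explicit RN wave function (\ref{RN}). In section 5 we derive the rate bound
(\ref{bound}), show that its leading coefficient is optimal, and prove the
entropy inequality (\ref{op}). Section 6 compares these results with earlier
ones and describes their limits.

\section{Hamiltonian Formulation for a Charged Black Hole}

With $G=\hbar=c=1$ and $D_\mu=\partial_\mu+ieA_\mu$, the action is
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}
-\frac{1}{4\pi}g^{\mu\nu}\overline{D_\mu\psi}\,D_\nu\psi
-\frac{1}{16\pi}F_{\mu\nu}F^{\mu\nu}\right].
\end{equation}
We consider the general spherically symmetric metric
\begin{equation}
ds^2=-N^2dt^2+\Lambda^2(dx+N^xdt)^2+r^2d\Omega_2^2,
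\end{equation}
with all fields depending on $(t,x)$. A prime denotes $\partial_x$, and we write
$A=A_x$ and $D=D_x$. The canonical analysis is standard
\cite{haji,kuchar,oda97}. The symplectic potential is
\begin{equation}
\Theta=\int dx\,\left[p_\Lambda\delta\Lambda+p_r\delta r+Q\,\delta A
+2\re(\bar p\,\delta\psi)\right].
\label{adm}
\end{equation}
Here $p_\Lambda=-r\,n^a\partial_ar$ and $p=\Lambda r^2n^aD_a\psi$, where $n^a$ is
the future unit normal, and $Q$ is the charge inside the sphere at $x$. The
constraints are
\begin{align}
{\cal H}_0&=-\frac{p_rp_\Lambda}{r}+\frac{\Lambda p_\Lambda^2}{2r^2}
+\Big(\frac{rr'}{\Lambda}\Big)'-\frac{r'^2}{2\Lambda}
-\frac{\Lambda}{2}\Big(1-\frac{Q^2}{r^2}\Big)
+\frac{|p|^2}{\Lambda r^2}+\frac{r^2|D\psi|^2}{\Lambda},\label{H0}\\
{\cal H}_1&=p_rr'-\Lambda p_\Lambda'+2\re(\bar p\,D\psi),\label{H1}\\
{\cal H}_2&=-Q'+2e\im(\bar p\,\psi).\label{H2}
\end{align}
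The mass function is defined by
$1-2M/r+Q^2/r^2=(r'/\Lambda)^2-(p_\Lambda/r)^2$.

\section{Exact Description of the Black Hole on the Apparent Horizon}

In ref. \cite{tomi}--\cite{oda15} the constraints are evaluated where a slice
crosses the horizon. We instead take the horizon {\em as} the slice. This is
possible because an outer horizon that absorbs radiation is spacelike
\cite{dh}.

Let $a=r^2/2$, so that the Bekenstein-Hawking entropy is $S=2\pi a$. The
outgoing expansion vanishes on every sphere of the slice if
$n^a\partial_ar+r'/\Lambda=0$, that is, if
\begin{equation}
{\cal C}\equiv\Lambda p_\Lambda-a'=0 .
\label{C}
\end{equation}
On such a slice
\begin{equation}
M=\frac r2+\frac{Q^2}{2r},\qquad dM=\kappa\,da+\frac Qr\,dQ,\qquad
\kappa\equiv\frac{1}{2r}\Big(1-\frac{Q^2}{r^2}\Big).
\label{M}
\end{equation}
We consider a future outer horizon, for which $r'>0$ and $\kappa>0$. Then
$p_\Lambda>0$ and $r=r_+=M+\sqrt{M^2-Q^2}$.

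For the matter we introduce
\begin{equation}
\phi=r\psi,\quad \Pi=\frac{p-r'\phi}{r},\quad j_\pm=\Pi\pm D\phi,\quad
T_\pm=\tfrac12|j_\pm|^2,\quad J=2\im(\bar\Pi\phi).
\label{new}
\end{equation}
By (\ref{C}), $\Pi=\Lambda n^aD_a\phi$. Hence $j_\pm$ are the two null derivatives
of $\phi$, with $j_+$ describing the ingoing wave and $j_-$ the outgoing one. We
also trade $p_r$ for
\begin{equation}
K=-\frac{p_r}{r}+(\ln p_\Lambda)'+\frac{2\re(\bar p\,\psi)-(|\phi|^2)'}{r^2}.
\label{K}
\end{equation}

Now insert $p_\Lambda=rr'/\Lambda$ in the constraints. The first four terms of
$\Lambda{\cal H}_0$ become $-p_rr'+r'^2/2+\Lambda p_\Lambda'-r'^2/2$, and cancel the
first two terms of ${\cal H}_1$. The matter terms add up to
$|p/r+rD\psi|^2=|j_+|^2$. Therefore
\begin{equation}
\Lambda{\cal H}_0+{\cal H}_1=2T_+-\kappa r\Lambda^2=0,
\label{Lambda}
\end{equation}
which fixes $\Lambda$ algebraically.\footnote{R.~Bartnik and J.~Isenberg
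\cite{bi} found that one constraint is algebraic on such a horizon, for
general matter. A potential $U(|\psi|^2)$ added to $|D\psi|^2$ in the action
would replace $\kappa$ by $\kappa-rU$ in (\ref{Lambda}), and would leave
(\ref{red}) and (\ref{theta}) unchanged.} Next,
\[
2\re(\bar p\,D\psi)=T_+-T_-+\frac{a'}{r^2}\left[(|\phi|^2)'-2\re(\bar p\,\psi)\right],
\]
while $p_rr'-\Lambda p_\Lambda'=a'[\,p_r/r-(\ln p_\Lambda)'\,]$ and
$2\im(\bar p\,\psi)=J$. The constraints ${\cal H}_1={\cal H}_2=0$ thus read
\begin{equation}
Ka'=T_+-T_-=2\re(\bar\Pi D\phi),\qquad Q'=eJ .
\label{red}
\end{equation}

The essential point is that the new variables are canonical. From (\ref{C})
and (\ref{new}),
\begin{align*}
p_\Lambda\delta\Lambda&=\delta a'-a'\,\delta\ln p_\Lambda,\\
2\re(\bar p\,\delta\psi)&=2\re(\bar\Pi\,\delta\phi)+(\ln r)'\,\delta|\phi|^2
-2\re(\bar p\,\psi)\,\delta a/r^2 .
\end{align*}
Apply the identity $u'\delta f=f'\delta u+\delta(u'f)-(f\delta u)'$ to
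$(u,f)=(a,-\ln p_\Lambda)$ and to $(u,f)=(\ln r,|\phi|^2)$. The coefficient of
$\delta a$ in (\ref{adm}) then sums to $-K$. Up to a total variation,
\begin{equation}
\Theta=\int dx\,\left[a\,\delta K+Q\,\delta A+2\re(\bar\Pi\,\delta\phi)\right].
\label{theta}
\end{equation}
We have omitted the endpoint term $(\ln p_\Lambda-|\psi|^2)\,\delta a$. It has the
usual corner form, a boost angle times the variation of the area
\cite{corner}, and omitting it is our boundary convention.

This reduction is one-to-one. Take any smooth solution of (\ref{red}) with
\begin{equation}
a'>0,\qquad 2a>Q^2,\qquad j_+\neq0 .
\label{ineq}
\end{equation}
Then $r=\sqrt{2a}$, and eqs. (\ref{new}), (\ref{Lambda}), (\ref{C}), (\ref{K})
give in turn $(\psi,p)$, $\Lambda$, $p_\Lambda$ and $p_r$. These satisfy all the
constraints (\ref{H0})--(\ref{H2}).

Moreover, (\ref{C}) is a gauge condition and removes no local degree of freedom.
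The ${\cal C}$'s commute with each other. They rescale $\Lambda$ and leave
$r,Q,A,\psi,p$ fixed. So on ${\cal C}=0$ eq. (\ref{Lambda}) gives
\[
\{(\Lambda{\cal H}_0+{\cal H}_1)(x),{\cal C}(y)\}=-2\kappa r\Lambda^2\,\delta(x-y),
\]
which is invertible.

To interpret $K$, define the advanced time $v$ along the horizon by
$\Lambda^2=2r'v'$, as in the Vaidya metric. Eqs. (\ref{Lambda}) and (\ref{red})
give
\begin{equation}
\kappa\,a'v'=T_+,\qquad K=\kappa\,v'\,(1-T_-/T_+).
\label{clock}
\end{equation}
Thus $K>0$ when the ingoing flux exceeds the outgoing one, and
$K\,dx=\kappa\,dv$ for purely ingoing waves. We quantize the open sector $K>0$.

\section{Quantum States from the Exact Wheeler-DeWitt Equations}

Let $x\in\mathbb R$, with $K-1$ and $A$ smooth and compactly supported. We quantize
(\ref{theta}) by $a=-i\delta/\delta K$, $Q=-i\delta/\delta A$ and
$\bar\Pi=-i\delta/\delta\phi$. The inequalities (\ref{ineq}) are not imposed on
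the states; the first of them is the classical area law, which would forbid
evaporation. The Wheeler-DeWitt equations for $\Psi[K,A,\phi]$ are
\begin{equation}
-iK\,\partial_x\frac{\delta\Psi}{\delta K(x)}=(T_+-T_-)\Psi,\qquad
-i\,\partial_x\frac{\delta\Psi}{\delta A(x)}=eJ\,\Psi .
\label{wdw}
\end{equation}

To define the right-hand sides we need a representation of the scalar field.
We choose the Fock space $\cal F$ built on the Gaussian
\begin{equation}
\Psi_0[\phi]\propto e^{-(\phi,\Omega\phi)},\qquad \Omega(k)=k\coth\frac{\pi k}{2},
\label{gauss}
\end{equation}
where $k$ is the wave number. In other words, $\cal F$ is the $L^2$ space of the
Gaussian measure $|\Psi_0|^2$. We shall see in section 5 that $\Psi_0$
describes equilibrium at the Hawking temperature. From
$\int ds\,(1-\cos ks)/\sinh^2 s=\pi\Omega(k)-2$, the kernel of $\Omega$ is
\begin{equation}
\Omega(s,t)=-\frac1\pi\,\partial_s\partial_t\ln|\sinh(s-t)|
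=-\frac1\pi\,{\rm f.p.}\,\frac{1}{\sinh^2(s-t)},
\label{kernel}
\end{equation}
where f.p. denotes the Hadamard finite part.

We use the following theorem \cite{shale}. Let $B$ be a linear map of the
field which is bounded, with bounded inverse, in the norm
$(\phi,\Omega\phi)^{1/2}$. Suppose that $Z_B-1$ is Hilbert-Schmidt, where
\[
Z_B=\Omega^{-1/2}B^\dagger\Omega B\,\Omega^{-1/2}.
\]
Then the Gaussian measure is equivalent to its image under $B$, and the
substitution $\Psi[\phi]\to\Psi[B\phi]$, normalized by a positive factor, is a
unitary operator $U(B)$ on $\cal F$. Such maps form a group, and
$U(B)U(B')=U(B'B)$ with no phase. Finally, $U(B)$ is strongly continuous when
$B$ varies strongly continuously and $Z_B$ varies continuously in the
Hilbert-Schmidt norm.

We need two kinds of map: $B\phi=\phi\circ f^{-1}$, with $f$ a diffeomorphism and
$f'-1$ compactly supported, and $B\phi=e^{i\lambda}\phi$, with $\lambda'$ compactly
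supported. Both are bounded, because the norm is equivalent to that of the
Sobolev space $H^{1/2}$. For the first kind, (\ref{kernel}) shows that
$B^\dagger\Omega B-\Omega$ has the kernel
\[
-\frac1\pi\,\partial_s\partial_t\ln\frac{\sinh(f(s)-f(t))}{\sinh(s-t)} .
\]
This is smooth. It vanishes when $s$ and $t$ lie on the same side of an
interval containing the support of $f'-1$, and it is $O(e^{-2|s-t|})$
elsewhere. It is therefore square integrable, which suffices since
$\Omega\ge2/\pi$. For the second kind,
\[
B^\dagger\Omega B-\Omega=i\int_0^1du\;e^{-iu\lambda}\,[\Omega,\lambda]\,e^{iu\lambda}.
\]
As $d\Omega/dk$ is bounded, the Fourier kernel of
$\Omega^{-1/2}[\Omega,\lambda]\Omega^{-1/2}$ is bounded by a multiple of
$|\widehat{\lambda'}(k-k')|/\sqrt{\Omega(k)\Omega(k')}$. This is square integrable
by the Cauchy-Schwarz inequality, since $\int dk\,\Omega^{-2}<\infty$. The
remaining factors $\Omega^{1/2}e^{iu\lambda}\Omega^{-1/2}$ and their adjoints are
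bounded. The same estimates give continuity along smooth one-parameter
families. So the theorem applies to both kinds of map.

Let $g$ and $h$ be smooth real functions with compactly supported derivatives,
and let $f_s$ be the flow of $g$. Stone's theorem defines self-adjoint
operators $P[g]$ and $J[h]$ by
\begin{equation}
e^{isP[g]}=U(\phi\mapsto\phi\circ f_s),\qquad e^{isJ[h]}=U(\phi\mapsto e^{-ish}\phi).
\label{gen}
\end{equation}
Differentiating at $s=0$ gives $P[g]=\int g\,(T_+-T_-)$, with $A=0$, and
$J[h]=\int hJ$. Both are normal ordered with respect to $\Psi_0$: their means
vanish because $\langle\Psi_0,U(B)\Psi_0\rangle$ is real.

We can now solve (\ref{wdw}). Smeared with compactly supported functions, the
constraints generate diffeomorphisms and gauge transformations $\gamma$ of
compact support, under which $K\,dx$ is a one-form. We impose them in the
exponentiated form
\begin{equation}
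\Psi[\gamma(K,A)]=U(\gamma^{-1})\,\Psi[K,A],
\label{int}
\end{equation}
where $\Psi[K,A]\in\cal F$. There is no anomaly, since $U$ carries no phase. Define
\[
\tau(x)=x-\int_x^\infty(K-1),\quad \lambda(x)=-e\int_x^\infty A,\quad
\theta=\int_{\mathbb R}(K-1),\quad \alpha=\int_{\mathbb R}A,
\]
and $B_{K,A}\phi=(e^{i\lambda}\phi)\circ\tau^{-1}$. The field $B_{K,A}\phi$ is
invariant, that is, $B_{\gamma(K,A)}=B_{K,A}\gamma^{-1}$. Hence (\ref{int}) holds
if and only if $U(B_{K,A})^{-1}\Psi[K,A]$ is constant on orbits.

The orbits are labelled by $(\theta,\alpha)$. These two numbers are invariant.
Conversely, if two configurations share them, then $\tau_2^{-1}\circ\tau_1$ has
compact support and relates the two $K$'s. After this step the two $A$'s differ
by the derivative of a compactly supported function. So the {\em general}
solution is
\begin{equation}
\Psi[K,A]=U(B_{K,A})\,\chi(\theta,\alpha),
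\label{general}
\end{equation}
with $\chi$ an arbitrary $\cal F$-valued function.\footnote{This is the passage to
the Heisenberg picture familiar from parametrized field theory \cite{pft}.
The clock $\tau$ plays the role of the dressing time of ref. \cite{null}.} The
positive norm $\int d\theta\,d\alpha\,\|\chi\|^2$ gives the physical Hilbert space
$L^2(\mathbb R^2)\otimes\cal F$.

Let us find the area and the charge. Take a smooth window $w(\tau)\ge0$ with
compact support and unit integral, and put $g_w(\tau)=\int_\tau^\infty w$. Write
$\tilde\phi=B_{K,A}\phi$. The variation $\delta K=w(\tau)K$ gives $\delta\theta=1$ and
$\delta\tau=-g_w$, hence $\delta\tilde\phi=g_w\partial_\tau\tilde\phi$. The variation
$\delta A=w(\tau)K$ gives $\delta\alpha=1$ and $\delta\tilde\phi=-ieg_w\tilde\phi$. By
(\ref{gen}), the averages of $a$ and $Q$ over the window act on $\chi$ as the
self-adjoint operators
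\begin{equation}
a_w=a_{\rm in}+P[g_w],\qquad Q_w=Q_{\rm in}+eJ[g_w],
\label{aQ}
\end{equation}
where $a_{\rm in}=-i\partial_\theta$ and $Q_{\rm in}=-i\partial_\alpha$ are the initial
values. The final values correspond to $g_w=1$:
\begin{equation}
a_{\rm out}=a_{\rm in}+P,\qquad Q_{\rm out}=Q_{\rm in}+eJ[1],\qquad P\equiv P[1].
\label{out}
\end{equation}

A black hole of initial mass $M$ and charge $Q$ has $a_{\rm in}=r_+^2/2$. With
the field in the state $\Psi_0$, eqs. (\ref{kernel}) and (\ref{general}) give,
up to the positive normalization of the Gaussian,
\begin{align}
\Psi_{\rm RN}[M,Q;K,A,\phi]
&=\exp\Big\{i\Big(M^2-\frac{Q^2}{2}+M\sqrt{M^2-Q^2}\Big)\theta+iQ\alpha\Big\}
\nonumber\\
&\quad\times\exp\Big\{\frac1\pi\,{\rm f.p.}\!\int\! dx\,dy\,
\frac{K(x)K(y)\,\bar\phi(x)\,e^{ie\int_x^yA}\,\phi(y)}{\sinh^2\int_x^yK}\Big\}.
\label{RN}
\end{align}
This solves (\ref{wdw}) exactly, for every $e$ and every $|Q|\le M$. Wave
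packets in $(a_{\rm in},Q_{\rm in})$ are normalizable, and multiplying them by
polynomials in the smeared field $\tilde\phi$ spans a dense set of states. The
coefficient of $\theta$ equals $2M^2$ for $Q=0$ and tends to $Q^2/2$ at
extremality. The divergent phase at $M=|Q|$ found in ref. \cite{moniz} has no
counterpart here.

We also obtain a joint distribution for the mass and the charge at finite
$\tau$. Sample the area in a window $w$ and the charge in any later window
$\tilde w$. Then $g_{\tilde w}=1$ on the support of $g_w$, so the two groups in
(\ref{gen}) commute. Hence $a_w$ and $Q_{\tilde w}$ have a joint spectral
measure. On the subspace $a_w>0$, eq. (\ref{M}) defines a self-adjoint mass
\begin{equation}
\hat M=\sqrt{a_w/2}+Q_{\tilde w}^2/\sqrt{8a_w}\;\ge\;|Q_{\tilde w}| .
\end{equation}
For $\chi=\chi_0(\theta,\alpha)\Psi_0$ the distribution is given by
\begin{equation}
\big\langle e^{i(sa_w+uQ_{\tilde w})}\big\rangle
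=\det\frac{2Z_B^{1/2}}{1+Z_B}\;
\int d\theta\,d\alpha\;\overline{\chi_0(\theta,\alpha)}\,\chi_0(\theta+s,\alpha+u),
\label{char}
\end{equation}
where $B\phi=e^{-ieug_{\tilde w}}\,\phi\circ f_s$ and $f_s$ is the flow of $g_w$.
Indeed, an eigenmode of $Z_B$ with eigenvalue $z$ contributes the overlap
$2\sqrt z/(1+z)$ of two normalized complex Gaussians. This is $1-O((z-1)^2)$,
so the product converges.

Exact extremality has probability zero in every normalizable state. To see
this, note that multiplication by $e^{i\beta\theta}$ shifts $a_w$ by $\beta$ and
fixes $Q_{\tilde w}$. The spectral projections of the curves $a=Q^2/2+\beta$ are
therefore unitarily equivalent. They are also mutually orthogonal and
uncountably many, so in a separable Hilbert space they all vanish.

\section{Evolution of the Mass and the Charge}

We now work with $\chi$, so that $K=1$, $A=0$ and $x=\tau$. From (\ref{gauss}),
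$\bar j_\pm\Psi_0=(i\Omega\pm\partial_\tau)\bar\phi\,\Psi_0$, and $\phi$ has covariance
$1/2\Omega$. Since $(\Omega\pm k)^2/2\Omega=k\coth\pi k\pm k$, we find
\begin{equation}
\langle j_\pm(s)\bar j_\pm(t)\rangle
=\int\frac{dk}{2\pi}\,\frac{2k\,e^{\mp ik(s-t)}}{1-e^{-2\pi k}}
=-\frac{1}{4\pi\sinh^2\frac12(s-t\mp i0)},
\label{kms}
\end{equation}
and the same for $\langle\bar j_\pm j_\pm\rangle$. So $j_\pm$ is thermal for the
Hamiltonian $\pm P$ at temperature $1/2\pi$. By (\ref{clock}) this is the Hawking
temperature $\kappa/2\pi$ in the time $v$ \cite{hawking}. Equivalently, $j_\pm$ is a
vacuum chiral current in the Kruskal-type coordinate $e^{\pm\tau}$.

Let ${\cal A}_\pm$ be the von Neumann algebras generated by $j_\pm$. They commute
with each other. Since $\Omega\pm k$ never vanishes, each current creates a dense
set of one-particle states. Hence $\Psi_0$ is cyclic for both algebras, and so
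separating for both. It follows that $({\cal A}_+,\Psi_0)$ is unitarily
equivalent to the vacuum theory of a complex current, with central charge
$c=2$, on the half-line $V=e^\tau>0$. Under this equivalence $T_+=V^2T_{VV}$.

We take a wave packet in $(a_{\rm in},Q_{\rm in})$ times a density matrix $\rho$ on
$\cal F$. The latter may be mixed, since the horizon can be entangled with the
exterior. We call $\rho$ {\em regular} if
\begin{equation}
\Tr(\rho X)=\langle\Psi_0,X\Psi_0\rangle\quad\hbox{for all }X\in{\cal A}_- .
\label{reg}
\end{equation}
This is Unruh's condition on the outgoing modes \cite{unruh}, stated with the
clock $\tau$. It implies $\langle T_-\rangle=0$ and places no condition on the
ingoing modes.

Consider the entropy change between a window $w_1$ and a later window $w_2$.
By (\ref{aQ}) it is $2\pi P[g]$, where $g=g_{w_2}-g_{w_1}\ge0$ has compact support
and $\Delta\tau=\int g$ is the mean separation of the windows. In a regular state
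its mean is $2\pi\int g\langle T_+\rangle$. The quantum energy inequality of ref.
\cite{fh} states that, for smooth $G\ge0$ of compact support,
\[
\int dV\,G\,T_{VV}\ge-\frac{c}{12\pi}\int dV\,\big(\partial_V\sqrt G\,\big)^2 .
\]
For $G=Vg$ the last integral is
$\int d\tau\,(\partial_\tau\sqrt g+\frac12\sqrt g)^2$, whose cross term vanishes.
Thus, for {\em every} regular state and every $e$,
\begin{equation}
\langle S_{w_2}-S_{w_1}\rangle\ \ge\ -\frac{\Delta\tau}{12}
-\frac13\int d\tau\,\big(\partial_\tau\sqrt g\,\big)^2 .
\label{bound}
\end{equation}
The same bound holds for $2\pi\langle P[g]\rangle$ with any smooth $g\ge0$ of
compact support. Suppose that $\sigma=d\langle S\rangle/d\tau$ is constant on
$[0,\ell]$. Letting $\sqrt g$ approach $\sin(\pi\tau/\ell)$ there, we get
$\sigma\ge-1/12-\pi^2/(3\ell^2)$.

Let us show that $1/12$ cannot be improved, and that the charge rate is free.
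Fix any bounded interval. Choose a compactly supported diffeomorphism $f$
with constant slope $\beta>0$ on it. This acts on $j_+$ through a unitary
$W_f\in{\cal A}_+$, generated by $T_+$ \cite{bsm}. In the state $W_f\Psi_0$ the
transformation law of the stress tensor \cite{fh} gives
\[
\langle T_+\rangle=\frac{f'^2-1-2\{f,\tau\}}{24\pi},
\]
where $\{f,\tau\}$ is the Schwarzian derivative. The state is invariant under
$\phi\to-\phi$ and $\phi\to\bar\phi$, so $\phi$, $\Pi$ and $J$ have zero mean.

Next displace $(\phi,\Pi)$ by $(u,u')$, where $u$ is smooth, has compact
support and equals $u_0e^{-i\omega\tau}$ on the interval. Neither operation acts on
$j_-$, so the result is a regular unit vector of $\cal F$. On the interval,
\begin{equation}
\frac{d\langle S\rangle}{d\tau}=\frac{\beta^2-1}{12}+4\pi\omega^2|u_0|^2,\qquad
\frac{d\langle Q\rangle}{d\tau}=2e\,\omega|u_0|^2 .
\end{equation}
For $e\ne0$ we can give the second rate any value while making $\omega^2|u_0|^2$
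as small as we like. Hence {\em any charge rate, together with any entropy
rate $\sigma>-1/12$, can be sustained for an arbitrarily long time by a
normalizable regular state, while no $\sigma<-1/12$ can}.

These statements are exact in the time $\tau$. For a narrow packet they can be
read semiclassically in the time $v$, using (\ref{M}) and $d\tau=\kappa\,dv$. The
limit on sustained rates becomes
\begin{equation}
\frac{dM}{dv}-\frac{Q}{r_+}\frac{dQ}{dv}\ \ge\ -\frac{\kappa^2}{24\pi}
=-\frac{M^2-Q^2}{24\pi r_+^4}.
\label{rate}
\end{equation}
For $Q=0$ the right-hand side is $-1/(384\pi M^2)$, the Hawking flux of a complex
s-wave without backscattering \cite{unruh}. It vanishes at extremality.

We turn to the total change of entropy. By (\ref{out}) it is the operator
\[
\Delta S=2\pi(a_{\rm out}-a_{\rm in})=2\pi P .
\]
We need two facts of Tomita-Takesaki theory for a cyclic and separating
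vector \cite{br}. First, the thermal (KMS) condition determines the modular
operator. By (\ref{kms}), that of $({\cal A}_-,\Psi_0)$ is $e^{2\pi P}$. Second,
its inverse is the modular operator of the commutant, so that
$\|e^{-\pi P}Y\Psi_0\|=\|Y^\dagger\Psi_0\|$ for every bounded $Y$ commuting with
${\cal A}_-$.

Let $\rho$ be regular and let $\xi=\rho^{1/2}\zeta$ with $\|\zeta\|=1$. Then
$|\xi\rangle\langle\xi|\le\rho$, so for $X\in{\cal A}_-$
\[
\|X\xi\|^2\le\Tr(\rho X^\dagger X)=\|X\Psi_0\|^2 .
\]
The map $X\Psi_0\mapsto X\xi$ therefore extends to a contraction $Y$, which
commutes with ${\cal A}_-$ and satisfies $Y\Psi_0=\xi$. It follows that
$\|e^{-\pi P}\xi\|=\|Y^\dagger\Psi_0\|\le1$. So $e^{-\pi P}\rho^{1/2}$ is a contraction.
Taking the adjoint, we conclude that {\em every} regular state satisfies
\begin{equation}
\rho\ \le\ e^{\Delta S}
\label{op}
\end{equation}
in the sense of quadratic forms.

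In particular, a unit eigenvector $\zeta_i$ of $\rho$ with eigenvalue $\rho_i>0$
obeys $\langle\zeta_i,e^{-\Delta S}\zeta_i\rangle\le1/\rho_i$. Apply Jensen's
inequality, or Markov's, and sum over $i$ with weights $\rho_i$. If $\rho$ has finite
entropy, or finite rank $d$, this gives respectively
\begin{equation}
\langle\Delta S\rangle-\Tr\rho\ln\rho\ \ge\ 0,\qquad
{\rm Prob}(\Delta S\le-s)\ \le\ d\,e^{-s}.
\label{gsl}
\end{equation}
So a regular horizon in a pure state cannot evaporate permanently, except with
exponentially small probability. The pure states constructed above regain
their mean entropy outside the chosen interval.

Mixed regular states do evaporate. Let $b^\dagger$ be $\bar j_+$ smeared with a
packet of frequencies within $\epsilon$ of $\omega>0$, normalized so that
$[b,b^\dagger]=1$. In terms of annihilation operators of $\Psi_0$,
\[
b=\sqrt{1+\nu}\,d_1+\sqrt\nu\,d_2^\dagger,
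\]
where $\nu\to1/(e^{2\pi\omega}-1)$ as $\epsilon\to0$, by (\ref{kms}). The quanta
$d_1$ and $d_2$ have $J[1]=\pm1$, and $P$ within $\epsilon$ of $\pm\omega$. The oscillator
$\tilde b=\sqrt{1+\nu}\,d_2+\sqrt\nu\,d_1^\dagger$ is independent of $b$. In the
number basis of $(b,\tilde b)$,
\[
\Psi_0=\sum_m\sqrt{\rho_m}\,|m,m\rangle,\qquad \rho_m=\frac{\nu^m}{(1+\nu)^{m+1}} .
\]

Now empty the mode $b$, which represents a Hawking packet that escapes
instead of falling back. The operators $Y_m=|0\rangle\langle m|$ of this mode commute
with ${\cal A}_-$ and satisfy $\sum Y_m^\dagger Y_m=1$. So the resulting state
$\rho=\sum\rho_m|0,m\rangle\langle0,m|$ is regular. Since
$d_1^\dagger d_1-d_2^\dagger d_2=b^\dagger b-\tilde b^\dagger\tilde b$, the vector
$|0,m\rangle$ has $J[1]=-m$ and $\|(P+m\omega)|0,m\rangle\|=O(\epsilon)$. As
$\epsilon\to0$, the black hole therefore loses the charge $me$ and the entropy
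$2\pi m\omega$ with probability
\begin{equation}
\rho_m=(1-e^{-2\pi\omega})\,
\exp\left[\pi r_+^2(M_{\rm out},Q_{\rm out})-\pi r_+^2(M_{\rm in},Q_{\rm in})\right],
\label{emit}
\end{equation}
provided the initial and final horizons are both outer. The opposite charge
is obtained by using $j_+$ in place of $\bar j_+$. For large $\omega$ these states
nearly saturate (\ref{op}).

\section{Conclusions and Discussion}

We have replaced the approximate wave function of ref. \cite{moniz} by the
general solution (\ref{general}) of an exactly reduced system, with the
explicit RN state (\ref{RN}). In contrast with ref. \cite{moniz,oda97,oda15}, no
Vaidya ansatz is made, the scalar field keeps all its radial modes, Gauss' law
holds with $e\neq0$, and the states are normalizable. Evaporation needs no
adjustable separation constant: the possible mean rates are limited by
(\ref{bound}), and the leading coefficient of this limit is sharp. Ref.
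\cite{moniz} also suggested that evaporation might be unitary. Eq. (\ref{op})
shows what this requires: a regular horizon that loses the entropy $s$ with
appreciable probability must be entangled with at least of order $e^s$
exterior states.

Several ingredients have predecessors. The classical constraints and balance
laws on dynamical horizons were studied in ref. \cite{dh,bi}, and the conjugacy
of area and boost angle is well known \cite{corner}. Ref. \cite{null} quantizes
constraints on null surfaces without assuming symmetry. The new element here
is the canonical form (\ref{red}), (\ref{theta}) on the apparent horizon with
charged matter, and its exact quantization.

Likewise, semiclassical bounds on evaporation have been obtained from energy
conditions of quantum type \cite{kontou}. The modular argument behind
(\ref{op}) is related to those used for the generalized second law and its
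one-shot versions \cite{gsl}, where the area is linked to the boost energy
through perturbation theory about a stationary horizon. Ref. \cite{basso}
postulates such a link in order to derive fluctuation relations for the area.
In our model the link is eq. (\ref{out}), which holds for changes of $M$ and $Q$
of any size. For the same reason (\ref{emit}) gives the tunnelling law of ref.
\cite{tunnel} without a WKB approximation.

The results have definite limits. We assumed spherical symmetry and solved the
Hamiltonian constraint before quantizing, and other quantizations need not be
equivalent. The Hawking temperature enters through the choices (\ref{gauss})
and (\ref{reg}). Since (\ref{ineq}) is not imposed, the spectrum extends beyond
$2a>Q^2$, where the interpretation as an outer horizon ends. Finally, we have
not solved the exterior dynamics, which selects the ingoing state. Greybody
factors, the actual discharge rate and the near-extremal effects of ref.
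\cite{bipu} are therefore not determined here. They would require matching
(\ref{general}) to a quantum theory of the exterior.

\end{document}
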